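\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\op}{\operatorname}
\newcommand{\too}{\longrightarrow}
\newcommand{\dto}{\rightsquigarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Torelli theorem for moduli stacks]{A short proof
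of the Torelli theorem for moduli stacks of vector bundles and principal
$G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complex projective curve of genus at least $2$. Alfaya,
Biswas, G\'omez and Mukhopadhyay showed that $X$ and the rank can be read off
from the moduli stack of vector bundles on $X$ with fixed rank and
determinant. We give an elementary proof which has no case distinctions, uses
no other Torelli theorem, and also works in genus $1$. The curve is found
among the degenerations of a single very unstable bundle.

The same method recovers a curve of genus at least $2$ from its moduli stack
of principal $G$-bundles, for every non-abelian connected reductive group $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible smooth complex projective curve of genus $g$, and
let $\xi$ be a line bundle on it. By Torelli's theorem, $X$ is determined by
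its polarized Jacobian. There is a long series of analogous results for the
moduli space of semistable vector bundles of rank $r\ge 2$ and determinant
$\xi$.

The case where $r$ and $\deg(\xi)$ are coprime is due to Mumford and Newstead
\cite{MN68}, Tyurin \cite{Tyu70}, and Narasimhan and Ramanan \cite{NR75}.
Kouvidakis and Pantev \cite{KP95} treated all degrees for $g\ge 3$. Proofs
based on the Hitchin discriminant were found by Hwang and Ramanan \cite{HR04}
and by Biswas, G\'omez and Mu\~noz \cite{BGM13}, and Nguyen \cite{Ngu07} dealt
with $g=2$, $r=3$ and $\xi=\SO_X$. For $g=r=2$ and $\xi=\SO_X$ there is no
such result, because the moduli space is always $\PP^3$ \cite{NR69}.

This paper is about the moduli stack $\SM(X,r,\xi)$ of all vector bundles $E$
of rank $r$ on $X$, semistable or not, endowed with an isomorphism
$\det E\cong\xi$. For $g,g'\ge 2$, the following is the main theorem of
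Alfaya, Biswas, G\'omez and Mukhopadhyay \cite[Theorem 1.1]{ABGM}.

\begin{theorem}[{Theorem \ref{thm:main}}]\label{thm:intro}
Suppose that the stacks $\SM(X,r,\xi)$ and $\SM(X',r',\xi')$ are isomorphic,
where $r,r'\ge 2$ and the curves have genera $g,g'\ge 1$. Then $r=r'$ and
$X\cong X'$.
\end{theorem}

The proof in \cite{ABGM} recovers the moduli space from the stack by ``beyond
GIT'' methods and then separates cases according to its dimension. The general
case uses the Hitchin discriminant. The three remaining pairs $(g,r)$ require
Kummer surfaces, a Brauer group computation, the classical Torelli theorem and
several of the results above. Building on that theorem, Alfaya, Biswas and
G\'omez \cite{ABG} classified the isomorphisms between these stacks in genus
at least $4$. Ghosh, Gong and Lieblich have proved Torelli theorems for tame
Deligne--Mumford curves \cite{GGL1} and for twisted bundles \cite{GGL2}. In
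\cite{GGL2} the Hitchin discriminant handles all $(g,r)\ne(2,2)$, and the
remaining case goes through the polarized Jacobian.

Our proof looks instead at one very unstable point of the stack. In rank $2$,
take $E=L\oplus M$ with $\deg L\gg\deg M$. The sums of line bundles to which
$E$ degenerates, and whose automorphism group has dimension two more than that
of $E$, are exactly
$$L(p)\oplus M(-p),\qquad p\in X.$$
They form a copy of $X$, described in terms that any isomorphism of stacks
respects. In rank $r$ one finds $r-1$ copies. Section \ref{section:split}
recognizes such bundles $E$ from their automorphism groups, Section
\ref{section:degenerations} computes their degenerations, and Section
\ref{section:main} deduces Theorem \ref{thm:intro}. The tools are
Riemann--Roch, semicontinuity of $h^0$ and Chevalley's theorem on
constructible sets. As a by-product we recover $\pm\deg(\xi)$ modulo $r$
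(Corollary \ref{cor:degree}), which \cite[Theorem 3.6]{ABGM} does in genus at
least $4$.

The ingredients are classical, and our contribution is their use for this
problem. The degeneration above is a piece of a Hecke curve of Narasimhan and
Ramanan \cite{NR78}. Controlling a specialization through exterior powers is a
standard way to prove Shatz's semicontinuity theorem \cite{Sh77}. The divisors
$D_j$ in Proposition \ref{prop:degenerations} are the defects in Drinfeld's
compactification \cite{BG02}, which Schieder \cite{Sch15} used to describe
closures of Harder--Narasimhan strata. In rank $2$ that proposition is close
to the fact that the curve, embedded in a projective space of extensions,
parametrizes the most unstable extensions \cite{LN83,Be92}. Tori acting on
split bundles, and their weight line bundles, also appear in \cite{GGL1}.

Section \ref{section:G}, which is not needed for Theorem \ref{thm:intro},
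adapts the argument to the stack $\SM^d_G(X)$ of principal $G$-bundles of
topological type $d\in\pi_1(G)$.

\begin{theorem}[{Theorem \ref{thm:G}}]
Suppose that $\SM^d_G(X)\cong\SM^{d'}_{G'}(X')$, where $G$ and $G'$ are
non-abelian connected reductive complex groups and $g,g'\ge 2$. Then
$X\cong X'$.
\end{theorem}

For $g,g'\ge 3$ this is \cite[Theorem 1.2]{ABGM}, where it is reduced to the
Torelli theorem of Biswas and Hoffmann \cite{BH12}.

\section{Split bundles and their automorphisms}\label{section:split}

All stacks and morphisms are over $\CC$, and ``point'' means $\CC$-point.
Assume that $g\ge 1$ and $r\ge 2$, and put $\SM=\SM(X,r,\xi)$. The same
conventions apply to $\SM'=\SM(X',r',\xi')$.

Two isomorphisms $\det E\cong\xi$ differ by the determinant of a scalar
automorphism of $E$. Hence the points of $\SM$, up to isomorphism, are just
the isomorphism classes of rank $r$ bundles with determinant $\xi$. The
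automorphism group $A(E)$ of the point $E$ consists of the automorphisms of
the bundle with determinant $1$. Its Lie algebra is the space
$H^0(X,\End_0(E))$ of traceless endomorphisms. An isomorphism
$\Psi:\SM\to\SM'$ induces isomorphisms of algebraic groups
$A(E)\cong A(\Psi(E))$.

\begin{definition}
A point $E$ of $\SM$ is \emph{split} if $E=L_1\oplus\cdots\oplus L_r$ with
$L_i$ line bundles, which we number so that the degrees $d_i=\deg L_i$ are
non-increasing. Its \emph{gaps} are the numbers $d_i-d_{i+1}$. We call $E$
\emph{spread} if it is split and all its gaps are at least $2g$.
\end{definition}

There are split points with all gaps as large as we wish: take $\deg L_i=-iN$
for $i\ge 2$ with $N\gg 0$, and let the determinant dictate $L_1$.

\begin{lemma}\label{lemma:torus}
Every torus $S\subset A(E)$ has dimension at most $r-1$. If $\dim S=r-1$, then
the weight decomposition of $E$ is a splitting $E=L_1\oplus\cdots\oplus L_r$
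into line bundles, and the weight spaces of nonzero weight in $\Lie A(E)$ are
the nonzero spaces among the $\Hom(L_j,L_i)$, $i\ne j$. Every splitting into
line bundles arises from such a torus.
\end{lemma}

\begin{proof}
Decompose $E$ into weight subbundles for $S$, and let $\chi_1,\dots,\chi_r$ be
the weights, repeated according to rank. They embed $S$ in the diagonal torus
of $\op{SL}_r$, so $\dim S\le r-1$. If equality holds, then $S$ is the whole
diagonal torus. In that case the $\chi_i$ are distinct, and the characters
$\chi_i-\chi_j$ with $i\ne j$ are distinct and nonzero, which gives the second
assertion. For the last one, take the diagonal automorphisms of determinant
$1$.
\end{proof}

\begin{proposition}\label{prop:spread}
Let $\Psi:\SM\to\SM'$ be an isomorphism. Then $r=r'$. Moreover, if $E$ is
split with all gaps at least $g+2g'$, then $\Psi(E)$ is spread.
\end{proposition}

\begin{proof}
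By Lemma \ref{lemma:torus}, $r-1$ is the largest dimension of a torus in the
automorphism group of a point of $\SM$. So $r=r'$.

Now let $E=\bigoplus L_i$ be as in the statement. The image of its diagonal
torus in $A(\Psi(E))$ gives a splitting $\Psi(E)=\bigoplus L'_i$. By
Riemann--Roch, the $\binom r2$ weight spaces $\Hom(L_j,L_i)$ with $i<j$ have
dimension at least $2g'+1$. Hence $\dim\Hom(L'_j,L'_i)\ge 2g'+1$ for
$\binom r2$ ordered pairs $(i,j)$. A line bundle with $2g'+1$ independent
sections has degree at least $2g'$, so each of these pairs satisfies
$d'_i-d'_j\ge 2g'>0$. They are therefore all the pairs with $i<j$, and
$\Psi(E)$ is spread.
\end{proof}

For a spread bundle $E$ and $0\le j\le r$, put
$$\lambda_j(E)=L_1\otimes\cdots\otimes L_j .$$
Thus $\lambda_0(E)=\SO_X$ and $\lambda_r(E)=\xi$. For $i<j$ we have
$\Hom(L_i,L_j)=0$ and $H^1(X,L_i\otimes L_j^{-1})=0$, so Riemann--Roch gives
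\begin{equation}\label{eq:dim}
\dim A(E)\,=\,r-1+\sum_{i<j}(d_i-d_j+1-g)
\,=\,c+2\sum_{j=1}^{r-1}\deg\lambda_j(E),
\end{equation}
where $c=(r-1)(1-\deg\xi)+\binom r2(1-g)$ does not depend on $E$.

\section{Degenerations of a spread bundle}\label{section:degenerations}

We say that $E$ \emph{degenerates} to $F$, and write $E\dto F$, if some
morphism $\Aff^1\to\SM$ sends $0$ to $F$ and infinitely many points to $E$, up
to isomorphism. Isomorphisms of stacks preserve this relation.

Let $E=\bigoplus L_i$ be spread. For $1\le k\le r-1$ and $p\in X$, define
$$E_{k,p}\,=\,L_1\oplus\cdots\oplus L_k(p)\oplus L_{k+1}(-p)\oplus\cdots
\oplus L_r ,$$
where only two summands have been changed. The degrees of the summands are
still strictly decreasing.

\begin{lemma}\label{lemma:Hecke}
For each $k$, the assignment $p\mapsto E_{k,p}$ comes from a morphism
$X\to\SM$, and distinct points $p$ give non-isomorphic bundles. Moreover,
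$E\dto E_{k,p}$.
\end{lemma}

\begin{proof}
To get the morphism, replace $p$ by the diagonal of $X\times X$ in the
definition. The summands of $E_{k,p}$ are the graded pieces of its
Harder--Narasimhan filtration. So $E_{k,p}$ determines $\SO_X(p)$, which
determines $p$ because $g\ge 1$.

For the last assertion, write $L=L_k$ and $M=L_{k+1}$, and keep the other
summands constant. Choose a uniformizer $z$ at $p$ and local generators
$e_1,e_2$ of $L(p)$ and $M$. For $t\in\Aff^1$, let
$$V_t\,\subset\,L(p)\oplus M$$
be the subsheaf which is everything away from $p$ and is generated at $p$ by
$e_1+te_2$ and $ze_2$. These sheaves form a vector bundle on $X\times\Aff^1$.
Its determinant is the pullback of $L\otimes M$, since
$(e_1+te_2)\wedge ze_2=z\,e_1\wedge e_2$. We have $V_0=L(p)\oplus M(-p)$. For
$t\ne 0$ the projection $V_t\to M$ is surjective with kernel $L$, and
$H^1(X,L\otimes M^{-1})=0$, so $V_t\cong L\oplus M$.
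\end{proof}

\begin{proposition}\label{prop:degenerations}
Let $E$ and $F$ be spread. If $E\dto F$ and $\dim A(F)=\dim A(E)+2$, then
$F\cong E_{k,p}$ for some $k$ and some $p\in X$.
\end{proposition}

\begin{proof}
For $1\le j\le r-1$, put $n_j=\deg\lambda_j(F)-\deg\lambda_j(E)$. By
\eqref{eq:dim} we have $\sum_j n_j=1$.

The line bundle $\lambda_j(E)$ is a summand of $\wedge^jE$. By semicontinuity
of $h^0$ along the degeneration, there is a nonzero homomorphism
$$s_j\,:\,\lambda_j(E)\,\too\,\wedge^jF .$$
As the gaps of $F$ are at least $2$, the bundle $\wedge^jF$ is the direct sum
of $\lambda_j(F)$ and of line bundles of degree at most $\deg\lambda_j(F)-2$.
The existence of $s_j$ thus forces $n_j\ge 0$. Hence $n_k=1$ for one index
$k$, and $n_j=0$ for $j\ne k$.

In particular, all summands of $\wedge^jF$ other than $\lambda_j(F)$ have
degree less than $\deg\lambda_j(E)$. So $s_j$ takes values in $\lambda_j(F)$,
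and
$$\lambda_j(F)\,\cong\,\lambda_j(E)(D_j)$$
for an effective divisor $D_j$ of degree $n_j$. Thus $D_k$ is a point $p$ and
the other $D_j$ are zero. The $i$-th summand of $F$ is
$\lambda_i(F)\otimes\lambda_{i-1}(F)^{-1}$, so $F\cong E_{k,p}$.
\end{proof}

\section{Proof of the Torelli theorem}\label{section:main}

\begin{theorem}\label{thm:main}
Let $\xi$ and $\xi'$ be line bundles on irreducible smooth complex projective
curves $X$ and $X'$ of genera $g,g'\ge 1$, and let $r,r'\ge 2$. If there is an
isomorphism of stacks
$$\Psi\,:\,\SM(X,r,\xi)\,\too\,\SM(X',r',\xi'),$$
then $r=r'$ and $X\cong X'$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:spread} gives $r=r'$. Fix a split point $E$ of $\SM$
with all gaps at least $2g+2g'$. The gaps of $E_{1,p}$ are at least
$2g+2g'-1$. So $E$ and all $E_{1,p}$ are spread, and by Proposition
\ref{prop:spread} so are $E':=\Psi(E)$ and all $\Psi(E_{1,p})$.

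By Lemma \ref{lemma:Hecke} and \eqref{eq:dim},
$$E\dto E_{1,p}\qquad\text{and}\qquad\dim A(E_{1,p})=\dim A(E)+2 .$$
Both properties are preserved by $\Psi$. Proposition
\ref{prop:degenerations}, applied on $X'$, shows that every $\Psi(E_{1,p})$ is
of the form $E'_{k,q}$. Hence, for at least one $k$, the set
$$\Gamma\,=\,\{(p,q)\in X\times X'\ \mid\ \Psi(E_{1,p})\cong E'_{k,q}\}$$
is infinite. By Lemma \ref{lemma:Hecke}, its projections to $X$ and to $X'$
are injective.

The set $\Gamma$ is the image in $X\times X'$ of the fiber product
$X\times_{\SM'}X'$ of the morphisms $p\mapsto\Psi(E_{1,p})$ and
$q\mapsto E'_{k,q}$. This fiber product is the scheme of
determinant-preserving isomorphisms between two families of vector bundles on
$X'$, which is of finite type over $X\times X'$ (see
\cite[Th\'eor\`eme 4.6.2.1]{LM00}). By Chevalley's theorem $\Gamma$ is
constructible. Being infinite, it contains an irreducible locally closed curve
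$C$. The morphisms $C\to X$ and $C\to X'$ are injective, hence birational, as
the characteristic is zero. So the smooth projective curves $X$ and $X'$ are
birational, and therefore isomorphic.
\end{proof}

The same bundle $E$ also detects the degree.

\begin{corollary}\label{cor:degree}
For $g,g'\ge 1$ and $r,r'\ge 2$, the stacks $\SM(X,r,\xi)$ and
$\SM(X',r',\xi')$ are isomorphic exactly when $X\cong X'$, $r=r'$ and
$\deg\xi'\equiv\pm\deg\xi\pmod r$.
\end{corollary}

\begin{proof}
Given $\Psi$, we know that $X\cong X'$ and $r=r'$. Take $E$ and $E'$ as above,
with gaps $a_i$ and $a'_i$. The nonzero weights of the diagonal torus on
$\Lie A(E)$ are the $\chi_i-\chi_j$ with $i<j$. Those which are not a sum of
two others are the $\alpha_i=\chi_i-\chi_{i+1}$, and $\alpha_i+\alpha_j$ is a
weight exactly when $|i-j|=1$. The multiplicity of $\alpha_i$ is $a_i+1-g$.
The same holds for $E'$ and the image of the torus. As $g=g'$, either
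$a'_i=a_i$ for all $i$, or $a'_i=a_{r-i}$ for all $i$. The congruence follows
from $\sum_i ia_i=\deg\xi-rd_r$.

Conversely, let $X=X'$, $r=r'$ and $\deg\xi'\equiv\pm\deg\xi\pmod r$. Since
$\Pic^0(X)$ is divisible, $\xi'\cong\xi^{\pm1}\otimes N^r$ for a line bundle
$N$. Then $E\mapsto E\otimes N$ or $E\mapsto E^\vee\otimes N$ is an
isomorphism between the stacks.
\end{proof}

\begin{remark}
The argument depends on unstable bundles. It does not give the Torelli
theorems for the moduli space or for the semistable substack.
\end{remark}

\section{Torelli for moduli stacks of principal
\texorpdfstring{$G$}{G}-bundles}\label{section:G}

From now on $g,g'\ge 2$. Let $G$ be a non-abelian connected reductive complex
group, with maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_n$. The
sum $2\rho$ of the positive roots satisfies
$\langle 2\rho,\alpha_k^\vee\rangle=2$. Primes denote the same data for $G'$.
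The stack of $G$-bundles on $X$ is algebraic and locally of finite type, with
affine diagonal \cite{Wa11}. Its components $\SM_G^d(X)$ are indexed by
$\pi_1(G)$, the group of cocharacters of $T$ modulo coroots \cite{Ho10}. We
write $A(E)$ for the automorphism group of a $G$-bundle $E$, and define
$E\dto F$ as before.

Up to isomorphism, a $T$-bundle $L$ is a homomorphism $\chi\mapsto L_\chi$
from the characters of $T$ to $\Pic(X)$. Its degree is the cocharacter given
by $\langle\chi,\deg L\rangle=\deg L_\chi$, and the induced $G$-bundle $L_G$
lies in the component indexed by the class of $\deg L$. The \emph{gaps} of $L$
are the numbers $\deg L_{\alpha_k}$, and $L$ is \emph{spread} if they are all
at least $2g$. Adding multiples of the sum of the positive coroots to
$\deg L$, we find bundles $L_G$ with arbitrarily large gaps in every
component.

The torus $T$ is contained in $A(L_G)$, and the weight decomposition of the
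Lie algebra is
$$\Lie A(L_G)\,=\,H^0(X,\op{ad}(L_G))\,=\,\Lie T\oplus
\bigoplus_{\alpha}H^0(X,L_\alpha),$$
where $\alpha$ runs over the roots. For spread $L$, Riemann--Roch gives
\begin{equation}\label{eq:dimG}
\dim A(L_G)\,=\,c_G+\deg L_{2\rho},
\end{equation}
with $c_G$ depending only on $G$ and $g$.

The next lemma is well known; compare \cite{BBN05}.

\begin{lemma}\label{lemma:torusG}
Let $E$ be a $G$-bundle and $S\subset A(E)$ a torus. Then $\dim S\le\dim T$.
If equality holds, there are a $T$-bundle $L$ of dominant degree and an
isomorphism $E\cong L_G$ which carries $S$ to $T$.
\end{lemma}

\begin{proof}
For a point $e$ of the total space of $E$, define $\theta_e:S\to G$ by
$s\cdot e=e\,\theta_e(s)$. Choose $s_0$ generating a dense subgroup of $S$. If
$f$ is a conjugation invariant regular function on $G$, then
$e\mapsto f(\theta_e(s_0))$ descends to $X$, so it is constant. Such functions
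separate the semisimple conjugacy classes. Hence all $\theta_e$ are conjugate
to one homomorphism $\theta:S\to T$, which is injective because $S$ acts
faithfully. This proves the inequality.

The map $e\mapsto\theta_e(s_0)$ is a $G$-equivariant morphism from $E$ to the
conjugacy class of $\theta(s_0)$. Its fiber $L$ over $\theta(s_0)$ is a
reduction of $E$ to the centralizer of $\theta(S)$, and $S$ acts on $L$
through $\theta$. If $\dim S=\dim T$, this centralizer is $T=\theta(S)$.
Replacing $\theta$ by a Weyl group conjugate makes $\deg L$ dominant.
\end{proof}

\begin{lemma}\label{lemma:spreadG}
Let $\Psi:\SM^d_G(X)\to\SM^{d'}_{G'}(X')$ be an isomorphism, and let $N\ge 1$.
If $L_G$ lies in $\SM^d_G(X)$ and all gaps of $L$ are at least $g+N$, then
$\Psi(L_G)\cong L'_{G'}$ for a $T'$-bundle $L'$ with all gaps at least $N$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:torusG}, applied to both stacks, gives $\dim T=\dim T'$. It
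then gives $\Psi(L_G)\cong L'_{G'}$, with $\deg L'$ dominant and $T$ carried
to $T'$. The weight spaces $H^0(X,L_\alpha)$ with $\alpha>0$ have dimension at
least $N+1$. They correspond to spaces $H^0(X',L'_{\alpha'})$ for distinct
roots $\alpha'$. These roots satisfy $\deg L'_{\alpha'}\ge N$, so they are
positive. Thus $G'$ has at least as many positive roots as $G$. The same
argument for $\Psi^{-1}$ shows that the two numbers are equal, so every
positive root of $G'$ occurs among the $\alpha'$.
\end{proof}

For $1\le k\le n$ and $p\in X$, define the $T$-bundle $L(k,p)$ by
$$L(k,p)_\chi\,=\,L_\chi\big(\langle\chi,\alpha_k^\vee\rangle\,p\big).$$
Its gaps differ from those of $L$ by at most $3$, and
$L(k,p)_{2\rho}=L_{2\rho}(2p)$.

\begin{proposition}\label{prop:degenerationsG}
Let $L$ and $M$ be spread $T$-bundles.
\begin{enumerate}
\item $L_G\dto L(k,p)_G$ for all $k$ and $p$.
\item If $L_G\dto M_G$ and $\deg M_{2\rho}=\deg L_{2\rho}+2$, then
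$M\cong L(k,p)$ for some $k$ and $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\alpha=\alpha_k$, and let $\phi:\op{SL}_2\to G$ be the homomorphism
attached to this root. On the group
$H=\{(h,\tau)\in\op{GL}_2\times T\mid\det h=\alpha(\tau)\}$, the formula
$$(h,\tau)\,\longmapsto\,
\phi\big(h\cdot\op{diag}(\alpha(\tau)^{-1},1)\big)\,\tau$$
defines a homomorphism to $G$. So a rank $2$ bundle $V$ with
$\det V\cong L_\alpha$ gives an $H$-bundle $(V,L)$, and hence a $G$-bundle.
This is $L_G$ for $V=L_\alpha\oplus\SO_X$, and it is $L(k,p)_G$ for
$V=L_\alpha(p)\oplus\SO_X(-p)$. The family $V_t$ of Lemma \ref{lemma:Hecke}
gives the degeneration.

(2) Suppose first that $[G,G]$ is simply connected. Choose characters
$\omega_j$ of $T$ with $\langle\omega_j,\alpha_k^\vee\rangle=\delta_{jk}$.
Together with the characters of $G$ they generate the character group of $T$.
For a character $\chi$ of $G$ we have $M_\chi\cong L_\chi$, because every
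morphism $\Aff^1\to\Pic(X)$ is constant. As $2\rho-2\sum_j\omega_j$ is such a
character, the numbers $n_j=\deg M_{\omega_j}-\deg L_{\omega_j}$ have sum $1$.

Let $W_j$ be the irreducible representation with highest weight $\omega_j$.
The associated vector bundle $L_G(W_j)$ has $L_{\omega_j}$ as a summand, so by
semicontinuity there is a nonzero map $L_{\omega_j}\to M_G(W_j)$. The target
is the sum of $M_{\omega_j}$ and of line bundles of degree at most
$\deg M_{\omega_j}-2$. As in Proposition \ref{prop:degenerations}, it follows
that $0\le n_j\le 1$, and then that $M_{\omega_j}\cong L_{\omega_j}(D_j)$ with
$D_j$ effective of degree $n_j$. Hence $M\cong L(k,p)$.

In general, write $G=G_1/\mu$, where $G_1$ is the product of a simply
connected semisimple group and a torus, and $\mu$ is finite and central. Embed
$\mu$ in a torus $Z$. Then $\widetilde G=(G_1\times Z)/\mu$ is a central
extension of $G$ by $Z$, with the same roots and with simply connected derived
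group. Let $\widetilde T\cong T\times Z$ be the preimage of $T$.

The \'etale cohomology group $H^2(X\times\Aff^1,\GG_m)$ vanishes. Indeed, it
is torsion because $X\times\Aff^1$ is smooth, and it has no $m$-torsion
because $\Pic(X)$ surjects onto $H^2(X\times\Aff^1,\mu_m)=\ZZ/m\ZZ$. So the
family realizing $L_G\dto M_G$ lifts to a family of $\widetilde G$-bundles.
Two lifts of a $G$-bundle differ by a $Z$-bundle. Hence the fiber of the
lifted family at $0$ is induced by a lift $\widetilde M$ of $M$ to
$\widetilde T$, and for infinitely many $t$ the fiber at $t$ is induced by a
lift $\widetilde L_t$ of $L$.

The line bundle $(\widetilde L_t)_\chi$ is independent of $t$ when $\chi$ is a
character of $T$ or of $\widetilde G$. These characters generate a subgroup of
finite index in the character group of $\widetilde T$. So the $\widetilde L_t$
fall into finitely many isomorphism classes, and one class $\widetilde L$
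occurs infinitely often. Thus
$\widetilde L_{\widetilde G}\dto\widetilde M_{\widetilde G}$. The first case
gives $\widetilde M\cong\widetilde L(k,p)$, and therefore $M\cong L(k,p)$.
\end{proof}

\begin{theorem}\label{thm:G}
Let $G$ and $G'$ be non-abelian connected reductive complex groups, and let
$X$ and $X'$ have genera $g,g'\ge 2$. If there is an isomorphism of stacks
$\Psi:\SM^d_G(X)\to\SM^{d'}_{G'}(X')$, then $X\cong X'$.
\end{theorem}

\begin{proof}
Choose $L_G$ in $\SM^d_G(X)$ with all gaps at least $2g+2g'+6$. By Lemma
\ref{lemma:spreadG}, the bundles $\Psi(L_G)\cong L'_{G'}$ and
$\Psi(L(1,p)_G)$ are induced by $T'$-bundles with gaps at least $2g'+3$. In
particular, all $L'(k,q)$ are spread. By \eqref{eq:dimG} and Proposition
\ref{prop:degenerationsG}, for every $p\in X$ there are $k$ and $q\in X'$ with
\begin{equation}\label{eq:corr}
\Psi(L(1,p)_G)\,\cong\,L'(k,q)_{G'} .
\end{equation}

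The bundle $L(1,p)_G$ determines $L_{2\rho}(2p)$, which is the determinant of
the part of positive slope in the Harder--Narasimhan filtration of its adjoint
bundle. If $\SO_X(2p_1)\cong\SO_X(2p_2)$ with $p_1\ne p_2$, then $p_1$ and
$p_2$ are Weierstrass points. So $p\mapsto L(1,p)_G$ is injective on the
complement $U$ of the finitely many Weierstrass points. Likewise, each map
$q\mapsto L'(k,q)_{G'}$ is injective on the corresponding open set
$U'\subset X'$.

Only finitely many bundles $L'(k,q)_{G'}$ have $q\notin U'$. Hence, for some
$k$, the set of pairs $(p,q)\in U\times U'$ satisfying \eqref{eq:corr} is
infinite. Both of its projections are injective. As in the proof of Theorem
\ref{thm:main}, it is constructible, so it contains a curve birational to both
$X$ and $X'$.
\end{proof}

\end{document}
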